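\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title[Near circuits and combs with many positive solutions]{Characterization of near circuits and combs supporting polynomial systems with many positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A comb in $\R^n$ is a union of $n+1$ finite arithmetic progressions with a common step. Circuits and near circuits are combs. We determine the maximal number of non-degenerate positive solutions of a polynomial system supported on any given comb, in terms of linear inequalities in the coefficients of one affine relation. This extends to supports with $n+k+1$ points, for all $k$, the results of El Hilany and of Bihan, Dickenstein and Forsg{\aa}rd for $k=1$. We deduce the sharp bound $nk+1+\lfloor n/2\rfloor\lfloor k/2\rfloor$ for near circuits, and the sharp bound for all combs. Finally, we prove that linear inequalities in the maximal minors determine the maximal number of positive solutions for \emph{all} supports with $n+k+1$ points if and only if $n=1$ or $k\leq1$.
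\end{abstract}

\maketitle

\section{Introduction}

Let $\W\subset\R^n$ be a set of $n+k+1$ points which affinely spans $\R^n$. A system
\begin{equation}\label{sys}
f_1(z)=\cdots=f_n(z)=0\tag{$\star$}
\end{equation}
is \emph{supported on} $\W$ if each $f_i$ is a real linear combination of the monomials $z^w$, $w\in\W$. We write $N_\W$ for the largest number of non-degenerate solutions in $\R^n_{>0}$ of such a system. For $n=1$, Descartes' rule of signs gives $N_\W=k+1$. In general, Khovanskii~\cite{Kho} bounded $N_\W$ in terms of $n$ and $k$, and his bound was lowered in~\cite{BS} and recently in~\cite{WW}. Bounds which take sign data into account are given in~\cite{B2}, and supports with $N_\W\geq\binom{n+k}{n}$ are constructed in~\cite{B3,WW}. These results do not compute $N_\W$ for a given $\W$.

That problem has been solved for circuits, where $k=1$. Bihan~\cite{B} proved the sharp bound $N_\W\leq n+1$. El Hilany~\cite{EH} showed that equality holds exactly when the coefficients of the affine relation on $\W$ can be ordered so that their $n+1$ proper partial sums strictly alternate in sign. Bihan, Dickenstein and Forsg{\aa}rd~\cite{BDF}, refining~\cite{BD}, then proved that $N_\W-1$ is the largest number of sign changes of these partial sums over all orderings. For larger $k$, Bertrand, Bihan and Sottile~\cite{BBS} introduced the \emph{near circuits} $\{0,u,2u,\ldots,ku,w_1,\ldots,w_n\}$. They obtained bounds on the number of \emph{real} solutions which are sharp in the class of primitive near circuits.

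In this paper we compute $N_\W$ for every member of a class which contains all near circuits. We call $\W$ a \textbf{comb} if
\[
\W=\{w_j+iu\ :\ 0\leq j\leq n,\ 0\leq i\leq k_j\},
\]
where $u,w_0,\ldots,w_n\in\R^n$ and the integers $k_j\geq0$ have sum $k\geq1$. As above, these $n+k+1$ points are distinct and affinely span $\R^n$. We call the comb a near circuit if $k_0=k$. Up to a scalar, there is a unique non-trivial relation
\begin{equation}\label{rel}
\lambda_*u+\sum_{j=0}^n\lambda_jw_j=0,\qquad \sum_{j=0}^n\lambda_j=0.
\end{equation}
Set $d_j=k-k_j$ and $\lambda_\infty=-\lambda_*-\sum_jd_j\lambda_j$. Note that $\sum_jd_j=nk$.

A \textbf{diagram} for $\W$ is a closed disc with the following data.
\begin{itemize}
\item There are $nk+2$ \emph{marks} on the boundary circle: one labelled $*$, one labelled $\infty$, and $d_j$ labelled $j$ for $j=0,\ldots,n$. A mark labelled $l$ has \emph{weight} $\lambda_l$, so the total weight is zero.
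\item One of the two arcs joining $*$ to $\infty$ is distinguished. We denote it by $I$.
\item Finitely many disjoint chords with unmarked endpoints cut the disc into \emph{regions}. Each region has a sign, and the two regions adjacent to a chord have opposite signs.
\end{itemize}
A chord cuts the disc into two sides. Its \emph{positive side} is the one containing the adjacent positive region, and its \emph{flux} is the total weight of the marks on that side. The diagram is \textbf{admissible} if every chord has positive flux. Two unmarked points of $I$ are \textbf{equivalent} if the numbers of marks labelled $0,\ldots,n$ which lie between them in $I$ are all even or all odd.

\begin{theorem}\label{main}
Let $m\geq1$. A comb $\W$ supports a system with at least $m$ non-degenerate positive solutions if and only if it has an admissible diagram with $m$ pairwise equivalent chord endpoints.
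\end{theorem}

Thus, once $k_0,\ldots,k_n$ are fixed, the condition $N_\W\geq m$ is an explicit finite disjunction of systems of strict linear inequalities in the $\lambda_l$. For $k=1$ we recover the theorem of~\cite{EH} and the formula of~\cite{BDF} (Example~\ref{ex:circuit}). For fixed $n$, the number $N_\W$ can be computed in polynomially many steps in $k$ (Remark~\ref{rem:algo}). Maximizing over the weights gives the following bounds.

\begin{theorem}\label{sharp}
Let $n\geq2$ and $k\geq1$. The largest value of $N_\W$ over the near circuits with $n+k+1$ points in $\R^n$ is
\[
nk+1+\lfloor n/2\rfloor\lfloor k/2\rfloor .
\]
Its largest value over all combs with $n+k+1$ points in $\R^n$ is $nk+1+e(n,k)$, where
\[
e(2,k)=\Big\lfloor\frac{2k-1}{3}\Big\rfloor,\qquad
e(n,k)=\min\Big\{\Big\lfloor\frac{nk}{4}\Big\rfloor,\ \Big\lceil\frac n2\Big\rceil\Big\lfloor\frac k2\Big\rfloor\Big\}\quad\text{for }n\geq3.
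\]
Both values are attained by subsets of $\Z^n$.
\end{theorem}

Theorem~\ref{main} characterizes the supports attaining these bounds. For near circuits in the plane, the characterization takes a simple geometric form.

\begin{corollary}\label{plane}
Let $k\geq2$ and let $\W=\{(0,0),(1,0),\ldots,(k,0),w_1,w_2\}$ be a near circuit, with $w_j=(p_j,q_j)$. Then $N_\W=2k+1+\lfloor k/2\rfloor$ if and only if the following two conditions hold:
\begin{enumerate}
\item $q_1q_2\neq0$ and, up to exchanging $w_1$ and $w_2$, we have $1<q_1/q_2<2$;
\item the line through $w_1$ and $w_2$ does not meet the segment $[0,k]\times\{0\}$.
\end{enumerate}
\end{corollary}

One would like a criterion of this kind for every support. Number the points of $\W$, and consider the matrix with columns $(1,w)$, $w\in\W$. We say that $(n,k)$ \emph{admits a linear criterion} if there are finitely many real linear forms in the maximal minors of this matrix whose signs, in $\{-,0,+\}$, determine $N_\W$ for all $\W\subset\R^n$ with $n+k+1$ points. We decide when this happens.

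\begin{theorem}\label{nonlinear}
The pair $(n,k)$ admits a linear criterion if and only if $n=1$ or $k\leq1$.
\end{theorem}

For instance, let $1<a<\tau-1$ and $\W=\{(0,0),(1,0),(\tau,0),(0,1),(a,1)\}$. We show that $N_\W=4$ on the conic $3a^2=\tau^2-\tau+1$, and that $N_\W=5$ off this conic. Our planar examples lie on two parallel lines, so the equal spacing in the definition of a comb is essential. We do not determine $N_\W$ for arbitrary supports, and we do not know whether polynomial inequalities always suffice to do so.

To prove Theorem~\ref{main}, we reduce \eqref{sys} in Section~\ref{S:pre} to one equation $F(y)=0$, where $F$ is harmonic on $\C P^1$ with logarithmic poles. For near circuits, this is the elimination used in~\cite{BBS}. In Section~\ref{S:onlyif} we read a diagram from the level curve $F=0$. This curve plays the role of the real dessin d'enfant in~\cite{B,EH}, and it is defined for irrational weights too. Weighted chord diagrams were used in~\cite{NSV} to classify generic real rational functions. In Section~\ref{S:if} we realize each admissible diagram by a degeneration in the spirit of Viro's patchworking~\cite{V}; see~\cite{GKN} for a general study of degenerating differentials with real periods. Sections~\ref{S:sharp} and~\ref{S:nonlinear} contain the proofs of the remaining statements.

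\section{Technical preamble}\label{S:pre}

We often use that non-degenerate positive solutions persist under small perturbations of the coefficients. Until the end of Section~\ref{S:sharp}, the set $\W$ is a comb. With $y=z^u$, the system \eqref{sys} reads
\[
M(y)\,(z^{w_0},\ldots,z^{w_n})^{T}=0 .
\]
Here $M$ is an arbitrary $n\times(n+1)$ matrix whose column $j$ consists of real polynomials of degree at most $k_j$. Let $\Phi(M)=(g_0,\ldots,g_n)$, where $(-1)^jg_j$ is the minor of $M$ obtained by deleting column $j$. Then $\deg g_j\leq d_j$ and $Mg=0$. To any tuple $g$ of non-zero real polynomials with $\deg g_j\leq d_j$, we associate
\begin{gather*}
F(y)=\lambda_*\log|y|+\sum_{j=0}^n\lambda_j\log|g_j(y)|,\\
\Delta_+=\{y>0\ :\ g_0(y),\ldots,g_n(y)\text{ are all positive or all negative}\}.
\end{gather*}
In contrast with the case of circuits, $\Delta_+$ may have many connected components.

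\begin{proposition}\label{gale}
Assume that the entries of $g=\Phi(M)$ are non-zero and have no common root. Then $z\mapsto z^u$ is a bijection from the non-degenerate positive solutions of \eqref{sys} to the simple zeros of $F$ in $\Delta_+$.
\end{proposition}

\begin{proof}
Put $x_j=z^{w_j-w_0}$, so that $x_0=1$. In logarithmic coordinates, $z\mapsto(y,x_1,\ldots,x_n)$ is a linear isomorphism from $\R^n$ onto the hyperplane
\begin{equation}\label{hyp}
\lambda_*\log y+\sum_{j}\lambda_j\log x_j=0 .
\end{equation}
So \eqref{sys} is equivalent to \eqref{hyp} together with $M(y)x=0$, and non-degeneracy is preserved. For each $y$, the kernel of $M(y)$ is spanned by $g(y)$. Hence the positive solutions of $M(y)x=0$ form the curve $x_j=g_j(y)/g_0(y)$, $y\in\Delta_+$. Along this curve, the Jacobian of these $n$ equations with respect to $x_1,\ldots,x_n$ is $g_0(y)\neq0$. Since $\sum_j\lambda_j=0$, the left side of \eqref{hyp} restricts to $F(y)$ on the curve.
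\end{proof}

We call a tuple $g$ \textbf{generic} if it satisfies the following two conditions.
\begin{enumerate}
\item[(G1)] We have $\deg g_j=d_j$ for all $j$, and all complex roots of $yg_0\cdots g_n$ are simple.
\item[(G2)] The map $\bigoplus_j\R[y]_{<k_j}\to\R[y]_{<k}$, $(a_j)\mapsto\sum_ja_jg_j$, is bijective.
\end{enumerate}
Each condition defines a non-empty Zariski open set; for (G2), take $g_j=y^{k_0+\cdots+k_{j-1}}$. So generic tuples form a dense Zariski open set. The next lemma is an elementary instance of the Hilbert--Burch theorem.

\begin{lemma}\label{HB}
Every generic tuple is of the form $\Phi(M)$. Consequently, the matrices $M$ for which $\Phi(M)$ is generic are dense.
\end{lemma}

\begin{proof}
The map $\bigoplus_j\R[y]_{\leq k_j}\to\R[y]_{\leq k}$, $(a_j)\mapsto\sum_ja_jg_j$, has a kernel of dimension at least $n$. Take $n$ linearly independent elements of this kernel as the rows of $M$. If a non-trivial real combination of the rows vanished at $y=0$, its quotient by $y$ would contradict (G2). So $M(0)$ has rank $n$, and therefore $\Phi(M)=rg$ for a non-zero rational function $r$. By (G1), the $g_j$ are coprime, so $r$ is a polynomial. It is constant because $\deg g_j=d_j$. Dividing one row of $M$ by $r$ proves the first claim. It follows that the Zariski open set of matrices with generic image is non-empty.
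\end{proof}

Let $g$ be generic. The \textbf{special points} of $g$ are the origin (labelled $*$), the point $\infty$, and the complex roots of each $g_j$ (labelled $j$). We give them the weights of their labels. The function $F$ is harmonic on the rest of $\C P^1$. If $\zeta$ is a local coordinate centred at a special point of weight $\lambda$, then $F-\lambda\log|\zeta|$ is harmonic near that point.

At least two of $\lambda_0,\ldots,\lambda_n$ are non-zero, and at most one $d_j$ vanishes. So $F$ is not constant. Its critical points are zeros of a non-zero rational differential, hence are finite in number. We call a generic tuple \textbf{regular} if $F$ vanishes at no critical point and at no special point. Multiplying a polynomial $g_j$ with $\lambda_j\neq0$ by a positive constant preserves genericity and $\Delta_+$, and adds a constant to $F$. For all but finitely many such constants, the resulting tuple is regular.

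We end this section with two facts about diagrams. We write $\eps_R=\pm1$ for the sign of a region $R$.

\begin{lemma}\label{region}
The total weight of the marks of a region $R$ is $\eps_R$ times the sum of the fluxes of the chords adjacent to $R$. In particular, in an admissible diagram with at least one chord, every region $R$ has a mark whose weight has sign $\eps_R$.
\end{lemma}

\begin{proof}
If a chord adjacent to $R$ has flux $\mu$, the marks on its side away from $R$ have total weight $-\eps_R\mu$. The sum of all weights is zero.
\end{proof}

Secondly, cutting the circle at an unmarked point which is not a chord endpoint turns a diagram into a word in the labels, in which chords become pairs of brackets. The region signs can be chosen to make the diagram admissible exactly when this word obeys the \textbf{sign rule}:
\begin{itemize}
\item each pair of brackets encloses a non-zero total weight, whose sign we call the sign of the pair;
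\item all outermost pairs have the same sign;
\item every other pair has the sign opposite to that of the smallest pair enclosing it.
\end{itemize}
Indeed, a chord has positive flux precisely when the enclosed weight has the sign of the region just inside its brackets.

\section{Proof of the ``only if'' direction of Theorem~\ref{main}}\label{S:onlyif}

Assume that $N_\W\geq m$. By Section~\ref{S:pre}, there is a regular tuple $g$ such that $F$ has at least $m$ zeros in $\Delta_+$.

The set $L=\{F=0\}\subset\C P^1$ is a compact smooth curve. It avoids the special points and is invariant under complex conjugation. Since $F(\bar y)=F(y)$, the gradient of $F$ at a real point is tangent to $\R P^1$, so $L$ meets $\R P^1$ transversally. Let $H$ be the closed upper hemisphere. Then $L\cap H$ is a disjoint union of arcs with endpoints on $\R P^1$ and of ovals in the interior of $H$. We take $H$ as our disc, these arcs as chords (after a homeomorphism), and $I=[0,+\infty]$.

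If we remove from a region the closed discs bounded by its ovals, what remains is connected, and $F$ has a constant sign there. We give the region the \emph{opposite} sign. Since $F$ changes sign across $L$, adjacent regions receive opposite signs.

The real special points become marks with the same labels. A pair of non-real conjugate roots of $g_j$ has one member in $H$, lying in some region $R$. We replace this pair by two marks labelled $j$, placed next to each other on an arc of $R\cap\R P^1$. We have now obtained a diagram for $\W$.

\begin{lemma}
This diagram is admissible.
\end{lemma}

\begin{proof}
Consider a chord, and let $U\subset\C P^1$ be the union of its positive side and the conjugate of that side. By construction, the flux $\mu$ of the chord is the total weight of the special points in $U$. The boundary $\partial U$ is a component of $L$, and $F<0$ just inside it. Hence the outer normal derivative $\partial_\nu F$ is positive along $\partial U$. Green's formula gives
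\[
2\pi\mu=\int_{\partial U}\partial_\nu F\,ds>0.\qedhere
\]
\end{proof}

The zeros of $F$ in $\Delta_+$ are chord endpoints in $I$. From one of them to another, either every $g_j$ keeps its sign or every $g_j$ changes it. So the numbers of real roots of $g_0,\ldots,g_n$ between them all have the same parity. The marks added in pairs do not affect these parities. Hence these endpoints are pairwise equivalent, as required.\qed

\section{Proof of the ``if'' direction of Theorem~\ref{main}}\label{S:if}

Consider an admissible diagram with $m$ equivalent chord endpoints. Orient the circle so that $I$ runs from $*$ to $\infty$. Removing $\infty$ gives a linear order on the rest of the circle.

The regions are the vertices of a tree whose edges are the chords. We root this tree at the region $R_0$ containing $\infty$. For $R\neq R_0$, let $\mu_R>0$ be the flux of the chord separating $R$ from its parent. Then
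\begin{equation}\label{below}
\text{the marks of $R$ and of its descendants have total weight }\eps_R\mu_R .
\end{equation}
Set $h_{R_0}=0$, and $h_R=h_{R'}+1/\mu_R$ if $R'$ is the parent of $R$.

The \emph{items} of a region $R$ are its children and its marks other than $\infty$. We number them $1,\ldots,\nu_R$ in their order along the circle. Let $t>0$ be a small parameter, and set $c_{R_0}=0$. Working away from the root, we attach to the $i$-th item of $R$ the real number
\[
c_R+i\,t^{h_R}.
\]
We call this number $c_{R'}$ if the item is a child $R'$, and $y_p$ if it is a mark $p$. The \emph{test points} of $R$ are
\[
c_R+\big(i+\tfrac12\big)t^{h_R},\qquad i=0,\ldots,\nu_R .
\]
The marks and chord endpoints cut the circle into open arcs. Exactly $\nu_R+1$ of these arcs lie in $R$, and we match them in order with the test points of $R$. If $R'$ is a child of $R$, all the points attached to $R'$ and its descendants lie within $o(t^{h_R})$ of $c_{R'}$. Therefore, for small $t$, the points $y_p$ and the test points are ordered on $\R$ in the same way as the corresponding marks and arcs.

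Write $\lambda(p)$ for the weight of a mark $p$, and define
\[
F_t(y)=\frac{\eps_{R_0}}2\log t+\sum_{p\neq\infty}\lambda(p)\log|y-y_p| .
\]

\begin{lemma}\label{test}
At each test point $y$ of a region $R$, we have $F_t(y)=\frac{\eps_R}{2}\log t+O(1)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $R_0,R_1,\ldots,R_s=R$ be the path from the root to $R$. Given a mark $p\neq\infty$, let $R_i$ be the last region on this path such that $p$ belongs to $R_i$ or to one of its descendants. In the coordinate $(y-c_{R_i})/t^{h_{R_i}}$, the test point and $y_p$ have distinct finite limits. Hence
\[
\log|y-y_p|=h_{R_i}\log t+O(1)=\Big(\frac1{\mu_{R_1}}+\cdots+\frac1{\mu_{R_i}}\Big)\log t+O(1).
\]
Multiply by $\lambda(p)$ and sum over $p$. By \eqref{below}, the coefficient of $\log t$ in the sum is $\eps_{R_1}+\cdots+\eps_{R_s}$. Since the signs alternate, this equals $(\eps_R-\eps_{R_0})/2$.
\end{proof}

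Fix a small $t$. Each chord endpoint separates two consecutive arcs which lie in regions of opposite signs. The two corresponding test points bound a closed interval containing no $y_p$. By Lemma~\ref{test}, the function $F_t$ has opposite signs at the two ends of this interval. Our $m$ equivalent endpoints give $m$ such intervals $J_1,\ldots,J_m$, with disjoint interiors.

Translate the coordinate so that $y_*=0$. Then all the $J_i$ lie in $\R_{>0}$. Set
\[
g_j(y)=\kappa_j\prod_{p\text{ labelled }j}(y-y_p),\qquad j=0,\ldots,n.
\]
Choose the signs of the constants $\kappa_j$ so that all $g_j$ are positive on $J_1$. By the definition of equivalence, every $J_i$ is then contained in $\Delta_+$. Since some $\lambda_j$ is non-zero, we can choose the absolute values $|\kappa_j|$ so that $F=F_t$.

The inclusions $J_i\subset\Delta_+$ and the signs of $F$ at the ends of the $J_i$ persist when $g$ is slightly perturbed. So we may assume that $g$ is regular. Then $F$ has a simple zero inside each $J_i$. Lemma~\ref{HB} and Proposition~\ref{gale} give a system supported on $\W$ with at least $m$ non-degenerate positive solutions.\qed

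\begin{example}\label{ex:circuit}
Any $n+2$ points which affinely span $\R^n$ form a comb with $k=k_0=1$. The numbers $\lambda_\infty,\lambda_*,\lambda_1,\ldots,\lambda_n$ are the coefficients of $w_0,w_0+u,w_1,\ldots,w_n$ in the affine relation. The label $0$ is absent and every other label occurs once, so equivalent endpoints lie on one arc free of marks.

List the marks starting from this arc. Each chord with an end on the arc cuts off an initial segment of the list. By admissibility, the weights of the segments cut off by consecutive chords have opposite signs. Conversely, for any ordering of the marks, nested initial segments with weights of alternating signs give an admissible diagram. Hence $N_\W-1$ is the largest number of sign changes of the partial sums over all orderings, as in~\cite{BDF}. The case $N_\W=n+1$ is the theorem of~\cite{EH}.
\end{example}

\begin{remark}\label{rem:algo}
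It is not necessary to list all diagrams. Read a diagram as a word, starting after $\infty$ and using the orientation above. Let a label $j$ act by translation by the $j$-th basis vector on $(\Z/2)^{n+1}/(1,\ldots,1)$, and let $*$ act by translation on an additional factor $\Z/2$. Call the elements of the product \emph{states}. For a multiset $S$ of labels, let $\lambda(S)$ be its weight. Consider the words with content $S$ which obey the sign rule and whose outermost pairs have sign $\eps$. Let $V_\eps(\sigma,S)$ be the largest number of brackets met in the zero state when such a word is read from the state $\sigma$.

For $S\neq\emptyset$, the number $V_\eps(\sigma,S)$ is the maximum of $0$ and of
\begin{align*}
&V_\eps(\sigma,S')+V_\eps(\sigma+S',S\setminus S')&&\text{for }\emptyset\neq S'\subsetneq S,\\
&V_{-\eps}(\sigma,S)+\mathbf 1_{\sigma=0}+\mathbf 1_{\sigma+S=0}&&\text{if }\eps\lambda(S)>0 .
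\end{align*}
By Theorem~\ref{main}, we obtain $N_\W$ by taking for $S$ all marks other than $\infty$, and maximizing over $\eps$ and over the states $\sigma$ whose additional coordinate is non-zero. For fixed $n$, this takes $O(k^{2n+2})$ additions and comparisons.
\end{remark}

\section{Proof of Theorem~\ref{sharp} and Corollary~\ref{plane}}\label{S:sharp}

Consider an admissible diagram and a non-empty equivalence class $P$ of chord endpoints. Call a chord \emph{double} if both its ends are in $P$. The double chords cut the disc into \textbf{blocks}. Since their ends lie in $I$, a single block $K_0$ contains both $*$ and $\infty$. We call the other blocks \emph{outer}.

An outer block meets the circle in subarcs of $I$ with ends in $P$. So the numbers of its marks labelled $0,\ldots,n$ are all even or all odd, and we call the block \emph{even} or \emph{odd} accordingly. If there is an outer block, then some outer block is adjacent to only one double chord. We call such a block a \emph{leaf}. By admissibility, a leaf has non-zero total weight.

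Let $v(K)$ and $r(K)$ be the numbers of regions and of marks of a block $K$. Lemma~\ref{region} gives $v(K)\leq r(K)$. We call an outer block \textbf{rich} if $v(K)=r(K)$, and we let $G$ be the number of rich blocks.

\begin{lemma}\label{count}
We have $|P|\leq nk+1+G$. If equality holds, then $v(K_0)=r(K_0)$ and every chord has an end in $P$. Moreover, an odd rich block has at least $n+1$ marks. An even rich block has two marks with a common label of positive weight, and two marks with a common label of negative weight.
\end{lemma}

\begin{proof}
The size of $P$ is at most the number of chords plus the number of double chords. These two numbers are $\sum_Kv(K)-1$ and the number of outer blocks. Therefore
\[
|P|\leq v(K_0)-1+\sum_{K\neq K_0}\big(v(K)+1\big)\leq\sum_Kr(K)-1+G=nk+1+G .
\]
The statement about equality follows. An odd block contains each of the labels $0,\ldots,n$. An even rich block has at least two marks, hence at least two regions, and so it has regions of both signs. We conclude by Lemma~\ref{region}.
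\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{sharp}]
By Theorem~\ref{main} and Lemma~\ref{count}, it suffices to bound $G$. Note that each label provides at most $\lfloor k/2\rfloor$ disjoint pairs of marks.

For a near circuit we have $d_0=0$, so there are no odd blocks. One of the two signs is carried by at most $\lfloor n/2\rfloor$ of the weights $\lambda_1,\ldots,\lambda_n$. Hence $G\leq\lfloor n/2\rfloor\lfloor k/2\rfloor$.

Now let $\W$ be a comb with $n\geq3$. Each rich block has at least four marks, so $G\leq\lfloor nk/4\rfloor$. If $k$ is even, this number is $e(n,k)$. Let $k$ be odd. If all rich blocks are even, the previous argument with $n+1$ labels gives $G\leq\lceil n/2\rceil\lfloor k/2\rfloor$. If some rich block is odd, then $4(G-1)+n+1\leq nk$. Hence
\[
4G\leq n(k-1)+3\leq4\lceil n/2\rceil\lfloor k/2\rfloor+3,
\]
which gives the same bound.

Finally, let $n=2$ and $G\geq1$. Each rich block has at least three marks. If it has exactly three, they are labelled $0,1,2$, and its total weight is zero. So a leaf either is not rich or has at least four marks. In both cases $3G+1\leq2k$.
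\end{proof}

For the constructions we use the bracket notation of Section~\ref{S:pre}. A \textbf{piece} is a word in the labels $0,\ldots,n$ which is enclosed in a single pair of brackets, obeys the sign rule, and contains these labels all an even number or all an odd number of times. We say that a piece with $r$ marks \emph{has gain} $\gamma$ if at least $r+\gamma$ of its brackets, opening or closing, are equivalent to the first one (which is itself counted). We use the following two kinds of pieces.
\begin{itemize}
\item If $\lambda_j\neq0$, then $X_j=[\,j\,j\,]$ is a piece of weight $2\lambda_j$ and gain $0$.
\item If $\lambda_i\lambda_j<0$ and $|\lambda_i|<|\lambda_j|<2|\lambda_i|$, then $Y_{ij}=[\,[\,[\,[\,i\,]\,j\,]\,i\,]\,j\,]$ is a piece of weight $2(\lambda_i+\lambda_j)$. Its four opening brackets and its last bracket are equivalent, so it has gain $1$.
\end{itemize}

Suppose that some of the marks are arranged into pieces of total gain $\gamma$. Suppose also that the remaining marks, which include $*$ and $\infty$, are listed as $l_1,\ldots,l_r$ so that the sums $\lambda_{l_1}+\cdots+\lambda_{l_i}$, for $1\leq i<r$, strictly alternate in sign. Form the word
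\[
[\,\cdots[\,[\,l_1\,]\,l_2\,]\cdots l_{r-1}\,]\,l_r .
\]
Insert each piece just before the first bracket of this word if it has the sign of the outermost pair, and just after that bracket otherwise. If the weights of the pieces are small enough compared with $|\lambda_{l_1}+\cdots+\lambda_{l_{r-1}}|$, the result obeys the sign rule. Take for $I$ the arc containing the pieces. The $r-1$ initial opening brackets are equivalent to the first bracket of each piece. Theorem~\ref{main} then gives
\begin{equation}\label{assemble}
N_\W\geq(r-1)+(nk+2-r)+\gamma=nk+1+\gamma .
\end{equation}

\begin{proof}[Proof of sharpness in Theorem~\ref{sharp}]
We may prescribe the $k_j$ and rational numbers $\lambda_*,\lambda_0,\ldots,\lambda_n$ freely, provided that $\lambda_0,\ldots,\lambda_n$ have sum zero and at least three of them are non-zero. Indeed, take $w_0=0$ and vectors $u,w_1,\ldots,w_n\in\Z^n$ which span $\R^n$ and satisfy \eqref{rel}. Then $u\neq0$ and the $n+1$ progressions lie on distinct lines. Below, $\eta>0$ is a small rational number. All pieces will have weight $O(\eta)$, and the sum $\lambda_{l_1}+\cdots+\lambda_{l_{r-1}}$ will be $\pm\frac12+O(\eta)$, so that \eqref{assemble} applies.

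\emph{Near circuits.} Take $\lambda_*=\frac12$, and $\lambda_{2i-1}=-1$, $\lambda_{2i}=1+\eta$ for $1\leq i\leq\lfloor n/2\rfloor$. If $n$ is odd, take $\lambda_n=-\eta$. This determines $\lambda_0$. Use $\lfloor k/2\rfloor$ copies of each $Y_{2i-1,2i}$, and also $\lfloor k/2\rfloor$ copies of $X_n$ if $n$ is odd. List the remaining marks as
\[
\begin{array}{ll}
*,\infty&\text{if $k$ is even},\\
{*},1,\ldots,n,\infty&\text{if $k$ is odd and $n$ is even},\\
n,*,1,\ldots,n-1,\infty&\text{if $k$ and $n$ are odd}.
\end{array}
\]
The total gain is $\lfloor n/2\rfloor\lfloor k/2\rfloor$. This equals $e(n,k)$ if $n\geq4$ is even, or if $k=1$.

\emph{Combs with $n\geq3$ odd.} Split the labels $0,\ldots,n$ into two groups of size $\nu=(n+1)/2$. Choose weights within $\eta$ of $1$ in the first group and within $\eta$ of $-1$ in the second, with sum zero. Since $n\geq3$, we can arrange that $\lambda_i+\lambda_j\neq0$ for all $i,j$. Then, for $i$ and $j$ in different groups, one of $Y_{ij}$ and $Y_{ji}$ is a piece.

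To choose the $d_j$, start with $d_j=k$ for all $j$. Lower some $d_j$ by one, doing this $\lfloor k/2\rfloor$ times in the first group and $\lceil k/2\rceil$ times in the second. At each step choose an odd $d_j$ if the group has one. The two groups end with $\lceil nk/2\rceil$ and $\lfloor nk/2\rfloor$ marks. If an odd $d_j$ was always available in a group, that group still has $\nu\lfloor k/2\rfloor$ disjoint pairs of marks with equal labels. Otherwise it ends with at most one odd $d_j$, and has at least $\lfloor nk/4\rfloor$ such pairs.

We can therefore form $e(n,k)$ pieces of gain $1$. The first group then has as many remaining marks as the second, or one more. Take $\lambda_*=-\frac12$. List first $*$, then the remaining marks taken alternately from the first and the second group, and finally $\infty$.

\emph{Combs with $n=2$ and $k\geq2$.} Take $(\lambda_0,\lambda_1,\lambda_2)=(-1,1+\eta,-\eta)$ and $\lambda_*=\frac12$. Define
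\[
Z_1=Y_{01},\qquad Z_{i+1}=[\,[\,Z_i\ 0\,]\ 1\ [\,2\,]\,].
\]
Each $Z_i$ has weight $2\eta>0$, while $[\,Z_i\ 0\,]$ and $[\,2\,]$ have negative weights. So each $Z_i$ is a piece. Passing from $Z_i$ to $Z_{i+1}$ adds three marks and four brackets equivalent to the first one, namely the first two and the last two. Hence $Z_i$ has $3i+1$ marks and gain $i$.

Put $e=e(2,k)\geq1$ and $\ell=2k-3e-1\in\{0,1,2\}$. Use the single piece $Z_e$, with the list $(*,\infty)$, $(*,0,\infty)$ or $(*,0,1,\infty)$ according as $\ell=0$, $1$ or $2$. The resulting multiplicities satisfy $d_0\geq d_1\geq d_2$ and $d_0+d_1+d_2=2k$. Moreover, $d_0=e+1$ if $\ell=0$, and $d_0=e+2$ otherwise. Since $e$ is even when $\ell=1$, we have $d_0\leq k$ in all cases. So the integers $k_j=k-d_j$ are non-negative with sum $k$, and \eqref{assemble} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{plane}]
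Take $w_0=0$ and $u=(1,0)$, and put $h=\lfloor k/2\rfloor\geq1$. We have $\lambda_1q_1+\lambda_2q_2=0$. So condition (1) means that, after possibly exchanging the indices and changing the sign of \eqref{rel},
\begin{equation}\label{ab}
\lambda_1=-\beta,\qquad\lambda_2=\alpha,\qquad 0<\beta<\alpha<2\beta .
\end{equation}
In this case, put $\delta=\alpha-\beta$, and let $(\xi,0)$ be the point where the line through $w_1$ and $w_2$ meets the horizontal axis. Then $\lambda_*=-\delta\xi$ and $\lambda_\infty=\delta(\xi-k)$. So condition (2) means that $\lambda_*\lambda_\infty<0$.

Assume that both conditions hold. Write $\{*,\infty\}=\{l,l'\}$ with $\lambda_l>0$, and note that $\lambda_l+\lambda_{l'}=-k\delta$. Let $Y$ be the concatenation of $h$ copies of $Y_{12}$, each of which has weight $2\delta>0$. The word
\[
Y\,[\,l\,]\,l'\quad(k\text{ even}),\qquad\qquad[\,[\,Y\,[\,l\,]\,l'\,]\,2\,]\,1\quad(k\text{ odd})
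\]
obeys the sign rule, since the two outer pairs of the second word enclose the weights $-\delta$ and $\beta$. It has $5h+1$, respectively $5h+3$, equivalent brackets to the left of $l$. In both cases this number is $2k+1+h$.

Conversely, consider an admissible diagram with $|P|=2k+1+h$. Then $G=h$, and equality holds in Lemma~\ref{count}. In particular $\lambda_1\lambda_2<0$. All outer blocks are even, and the rich ones already use $2h$ marks of each of the labels $1$ and $2$. So every outer block is rich and has exactly two marks of each of these labels.

A leaf has weight $2(\lambda_1+\lambda_2)\neq0$, so we may assume that $\lambda_2=\alpha>\beta=-\lambda_1>0$. The double chord of the leaf then has flux $2(\alpha-\beta)$, and the region of the leaf adjacent to it is positive. This region has a single mark, of weight $\alpha$, and is adjacent to at least one other chord. Lemma~\ref{region} gives $2(\alpha-\beta)<\alpha$, which proves \eqref{ab}.

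Each region of $K_0$ has exactly one mark, whose weight has the sign of the region. If $k$ is even, these marks are $*$ and $\infty$, so $\lambda_*\lambda_\infty<0$. If $k$ is odd, they are $*,\infty,1,2$. The three chords inside $K_0$ each have an end in $P$. Since all outer blocks are even, no mark of $K_0$ lies between two of these ends in $I$. So the three ends lie on one arc which is free of marks of $K_0$. The other three ends lie outside this arc, because each side of such a chord contains a mark of $K_0$. Thus the four regions of $K_0$ form a chain, with two regions of each sign. As $\lambda_1\lambda_2<0$, we again get $\lambda_*\lambda_\infty<0$.
\end{proof}

\begin{example}
Let $\W=\{(0,0),(1,0),(2,0),(1,3),(0,2)\}$, so that $(\lambda_1,\lambda_2,\lambda_*,\lambda_\infty)=(-2,3,2,-4)$. In the word
\[
[\,[\,[\,[\,1\,]\,2\,]\,1\,]\,2\,]\ [\,*\,]\ \infty ,
\]
the four nested pairs enclose the weights $-2,1,-1,2$, and the last pair encloses the weight $2$. The five opening brackets and the fourth closing bracket are equivalent. Hence $N_\W=6$.
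\end{example}

\section{Proof of Theorem~\ref{nonlinear}}\label{S:nonlinear}

If $n=1$ or $k=0$, then $N_\W=k+1$ for every $\W$. The case $k=1$ follows from Example~\ref{ex:circuit}, since the coefficients of the affine relation are the signed maximal minors. For the converse, we compute $N_\W$ on a family of planar supports.

Let $k\geq2$. Consider real numbers $a>1$ and $\tau_0=0,\ \tau_1=1,\ \tau_2,\ldots,\tau_k$ such that $\tau_{i+1}>\tau_i+a$ for $1\leq i<k$. Put $T=\{\tau_0,\ldots,\tau_k\}$ and
\[
\W=(T\times\{0\})\cup\{(0,1),(a,1)\}.
\]
The set $S=T\cup(a+T)$ consists of the $2k+2$ numbers
\begin{equation}\label{order}
0<1<a<1+a<\tau_2<\tau_2+a<\cdots<\tau_k<\tau_k+a .
\end{equation}
Define
\[
\gamma_s=\prod_{s'\in S\setminus\{s\}}\frac1{s-s'}\quad(s\in S),\qquad\qquad\Sigma=\sum_{s\in a+T}\gamma_s .
\]

\begin{proposition}\label{drop}
We have $N_\W=2k+1$ if $\Sigma\neq0$, and $N_\W=2k$ if $\Sigma=0$.
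\end{proposition}

\begin{proof}
After a small perturbation and row operations, a system supported on $\W$ becomes
\[
z=p(y),\qquad y^az=q(y),
\]
where $p$ and $q$ are arbitrary functions supported on $T$. Then $f=y^ap-q$ is an arbitrary function supported on $S$. Write $f^+=y^ap$ for its part supported on $a+T$. The non-degenerate positive solutions correspond to the simple positive roots of $f$ at which $f^+>0$. Descartes' rule gives $N_\W\leq2k+1$.

By Lagrange interpolation, $\sum_s\gamma_ss^r$ equals $0$ for $0\leq r\leq2k$, and equals $1$ for $r=2k+1$. So
\[
f_0=\sum_{s\in S}\gamma_sy^s\qquad\text{and}\qquad f_1=\sum_{s\in S}\gamma_s\,s\,y^s
\]
vanish at $y=1$ with multiplicities $2k+1$ and $2k$. The Taylor polynomial of order $2k+1$ at $y=1$ of a function supported on $S$ can be prescribed arbitrarily, by the Vandermonde determinant. If $y=1$ is a root of multiplicity $m\leq2k+1$, we can therefore replace the leading Taylor term $c(y-1)^m$ by $c\prod_{i=1}^m(y-1-i\delta)$. For small $\delta>0$, this is a small perturbation which produces $m$ simple real roots near $1$. Since $f_0^+(1)=\Sigma$, applying this to $\pm f_0$ gives $N_\W=2k+1$ when $\Sigma\neq0$.

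Assume now that $\Sigma=0$. By \eqref{order}, we have $\gamma_s>0$ for every $s\in a+T$ other than its smallest element $a$. For any real numbers $(b_s)_{s\in S}$, we have
\begin{equation}\label{mono}
\sum_{s\in a+T}\gamma_sb_s=\sum_{s\in a+T}\gamma_s(b_s-b_a).
\end{equation}
This sum is positive if $b_s$ is strictly increasing in $s$, and negative if $b_s$ is strictly decreasing. Taking $b_s=s$ gives $f_1^+(1)>0$, and hence $N_\W\geq2k$.

It remains to show that if $f$ has $2k+1$ simple positive roots, then $f^+$ has opposite signs at the smallest root $y_-$ and at the largest root $y_+$. By Descartes' rule, the coefficients of $f$ are non-zero and alternate in sign. So, up to sign, $f=\sum_s\gamma_sc_sy^s$ with all $c_s>0$. For $s<s'$ in $S$, we have
\[
\prod_{r\in S\setminus\{s,s'\}}\Big(y\frac{d}{dy}-r\Big)f=\frac{c_{s'}y^{s'}-c_sy^s}{s'-s}.
\]
Since $(y\frac d{dy}-r)f=y^{r+1}(y^{-r}f)'$, Rolle's theorem applied $2k$ times shows that this binomial has a root strictly between $y_-$ and $y_+$. Hence $c_sy_-^s$ is strictly decreasing in $s$, and $c_sy_+^s$ is strictly increasing in $s$. By \eqref{mono}, we get $f^+(y_-)<0<f^+(y_+)$.
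\end{proof}

Write $\tau=\tau_2$. For $k=2$, the number $\Sigma$ is
\begin{align*}
\Sigma_2(\tau,a)&=\frac1{\tau a(a-1)(a-\tau)}-\frac1{(\tau-1)a(a+1)(a+1-\tau)}+\frac1{\tau(\tau-1)a(a+\tau)(a+\tau-1)}\\
&=\frac{2\,(3a^2-\tau^2+\tau-1)}{a(a^2-1)(a^2-\tau^2)(a^2-(\tau-1)^2)} .
\end{align*}
This gives the example stated in the introduction. Let $(\tau,a)$ vary in the rectangle $U=[10,11]\times[2,8]$, on which $1<a<\tau-1$. The zero set of $\Sigma_2$ in $U$ is the graph of the non-affine function
\[
a_0(\tau)=\sqrt{(\tau^2-\tau+1)/3},
\]
whose values lie between $5$ and $7$. Along this graph we have $\partial\Sigma_2/\partial a\neq0$.

For $k\geq3$, set $\tau_i=i\Lambda$ for $3\leq i\leq k$, with $\Lambda$ large. As $\Lambda\to\infty$, the function $(\tau_3\cdots\tau_k)^2\,\Sigma$ converges to $\Sigma_2$ in $C^1(U)$. Indeed, its terms with $s=a,\ 1+a,\ \tau+a$ are those of $\Sigma_2$ multiplied by
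\[
\prod_{i=3}^k\frac{\tau_i^2}{(s-\tau_i)(s-\tau_i-a)},
\]
which tends to $1$ in $C^1(U)$. Its other terms are $O(\Lambda^{-4})$, as are their derivatives. By the implicit function theorem, for large $\Lambda$ the zero set of $\Sigma$ in $U$ is the graph of an analytic function of $\tau$, and this function tends uniformly to $a_0$. Fix $\Lambda$ so large that this function is not affine.

By Proposition~\ref{drop}, for every $k\geq2$ the set
\[
E=\{(\tau,a)\in U\ :\ N_\W=2k\}
\]
is then the graph of a non-affine analytic function on $[10,11]$. So $E$ is infinite and contains no segment. On the other hand, the maximal minors are affine functions of $(\tau,a)$, because only the first coordinates of the points of $\W$ vary. A linear criterion would therefore make $E$ a finite union of convex sets, which is impossible. This proves the theorem for $n=2$.

For $n>2$, we repeatedly replace a support $\W\subset\R^d$ by the pyramid $(\W\times\{0\})\cup\{(0,\ldots,0,1)\}$ in $\R^{d+1}$. This does not change $k$, and the maximal minors remain affine in $(\tau,a)$. After a small perturbation and row operations, a system supported on the pyramid reads $f_1=\cdots=f_d=0$, $z_{d+1}=f_{d+1}$, with all $f_i$ supported on $\W$. It has at most $N_\W$ non-degenerate positive solutions, and this number is attained with $f_{d+1}=1$. So the set $E$ is unchanged, and the same contradiction applies.\qed

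\end{document}
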